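\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{explanation}[theorem]{Explanation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gs}{\mathfrak s}
\newcommand{\stw}{\mathfrak s_{\rm tw}}
\newcommand{\mcf}{\mathfrak{mcf}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lh}{\ell g}
\newcommand{\rest}{{\restriction}}
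\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title{Saturated MAD families and splitting by towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H os and Shelah asked whether ZFC provides a saturated (= completely
separable) MAD family. The answer is known to be positive if $\gs\le\ga$,
whereas for $\ga<\gs$ it was known only under a pcf assumption. We obtain
such a family, inside any prescribed dense subset of $[\omega]^{\aleph_0}$
and with no pcf assumption, in each of the following cases:
\begin{enumerate}
\item[$(a)$] some splitting family is the union of at most $\ga$ towers;
\item[$(b)$] some ultrapower of $(\omega,<)$ has cofinality $<\gs$;
\item[$(c)$] $\gs<\aleph_{\gb}$ and there is no unbounded subadditive
colouring $[\gs]^2\to\gb$.
\end{enumerate}
Case (b) holds in a model in which $\ga<\gs$ and the pcf assumption fails.
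The question in ZFC alone remains open.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Our subject is

\begin{problem}\label{prob}
Does ZFC prove that there is a saturated MAD family? See Definition
\ref{def.mad}.
\end{problem}

The notion is due to Hechler \cite{He} and the question to Erd\H os and
Shelah \cite{ES}. The refinement problem of Balcar and Simon \cite{BS} asks
for more, namely for such a family inside a given dense
$J_*\subseteq[\omega]^{\aleph_0}$. Positive answers under each of
$\ga=2^{\aleph_0}$, $\gb=\gd$, $\gd\le\ga$, $\gs=\aleph_1$ can be found in
\cite{BDS}, \cite{BS}. Shelah \cite{Sh} compared $\gs$ with a variant
$\ga_*\le\ga$ of $\ga$. He obtained the family outright if $\gs<\ga_*$, and
from pcf assumptions otherwise; these hold if $\gs<\aleph_\omega$.
Mildenberger, Raghavan and Stepr\=ans \cite{MRS} then showed that
$\gs\le\ga$ suffices. See \cite{Gu} for a survey.

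This leaves the case $\ga<\gs$. To our knowledge the only result there is
\cite[2.6]{Sh}, which assumes a principle $\Pr(\gs,\ga)$ of guessing
countable sets. We give a construction for this case which does no guessing.
It is governed by the number $\stw$ of \emph{towers}, of any lengths, needed
to make up a splitting family. Trivially $\stw\le\gs$, but we shall see that
$\stw\le\gb$ often holds when $\gs$ is large. The notions below are defined
in \ref{def.mad}--\ref{def.col}.

\begin{conclusion}\label{main}
Let $J_*\subseteq[\omega]^{\aleph_0}$ be dense. There is a saturated MAD
family $\cA\subseteq J_*$ whenever
\begin{enumerate}
\item[$(a)$] $\stw\le\ga$.
\end{enumerate}
Clause (a) follows from $\gs\le\ga$, and also from each of:
\begin{enumerate}
\item[$(b)$] $\gd_*<\gs$; for this it is enough that
$\cf({}^\omega\omega/D)<\gs$ for one ultrafilter $D$;
\item[$(c)$] some unbounded $\le^*$-increasing sequence in
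${}^\omega\omega$ has regular length $>\gb$;
\item[$(d)$] $\gs<\aleph_{\gb}$ and there is no unbounded subadditive
colouring $c:[\gs]^2\to\gb$.
\end{enumerate}
\end{conclusion}

So a counterexample must satisfy $\ga<\gs\le\mcf$. If moreover
$\gs<\aleph_{\omega_1}$, then besides the failure of $\Pr(\gs,\ga)$ it needs
a square-like object on $\gs$. In \ref{model} we give a model to which
\ref{main} applies although the hypotheses of the three theorems of
\cite{Sh}, and that of \cite{MRS}, all fail. We do not solve Problem
\ref{prob}; what is left of it is listed in \ref{left}.

The proof in \S1 follows the tree method of \cite{Sh} in the streamlined
form of \cite{MRS}. The new point is that a node branches along a whole
tower. The passage from splitting to splitting modulo an ideal is the block
splitting of Kamburelis and W\k{e}glorz \cite{KW}, used as in \cite{MRS};
see also \cite{RS}. Maximal towers inside an ultrafilter were used for
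refinement problems by Balcar and Vojt\'a\v s \cite{BV}. The play between
finite-to-one maps and unsplit sets in \S2 is in the spirit of Blass and
Mildenberger \cite{BM}.

\begin{definition}\label{def.mad}
1) $\cA\subseteq[\omega]^{\aleph_0}$ is AD when distinct members have finite
intersection; here $\cA$ may be finite or empty. It is MAD when it is
infinite and maximal among AD families.

\noindent
2) $\id_{\cA}$ is the ideal generated by $\cA$ and the finite sets.

\noindent
3) A MAD family $\cA$ is saturated when every subset of $\omega$ outside
$\id_{\cA}$ contains a member of $\cA$.

\noindent
4) $J_*\subseteq[\omega]^{\aleph_0}$ is dense when every infinite subset of
$\omega$ contains a member of $J_*$.
\end{definition}

\begin{definition}\label{def.tw}
1) A tower is a sequence $\langle T_\alpha:\alpha<\ell\rangle$ of subsets of
$\omega$, where $\ell$ is any ordinal, such that $T_\beta\subseteq^*T_\alpha$
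for $\alpha<\beta<\ell$. No maximality is demanded, so a single set is a
tower.

\noindent
2) $\stw$ is the least number of towers whose members together form a
splitting family.
\end{definition}

\begin{definition}\label{def.d}
1) $\cF\subseteq{}^\omega\omega$ is finitely dominating when every
$g\in{}^\omega\omega$ is $\le^*$ the maximum of finitely many members of
$\cF$.

\noindent
2) $\gd_*$ is the least number of sets, none of them finitely dominating,
which cover ${}^\omega\omega$. This is
$\operatorname{cov}(\mathfrak D_{\rm fin})$ of \cite{MST}.

\noindent
3) $\mcf$ is the least cofinality of an ultrapower ${}^\omega\omega/D$ of
$(\omega,<)$.
\end{definition}

\begin{definition}\label{def.col}
A colouring $c:[\kappa]^2\to\theta$ is subadditive when for all
$\alpha<\beta<\gamma<\kappa$
\[
c(\alpha,\gamma)\le\max\{c(\alpha,\beta),c(\beta,\gamma)\},\qquad
c(\alpha,\beta)\le\max\{c(\alpha,\gamma),c(\beta,\gamma)\}.
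\]
It is unbounded when its range on $[H]^2$ is unbounded in $\theta$ for every
unbounded $H\subseteq\kappa$.
\end{definition}

Such colourings arise from indexed square sequences and yield narrow systems
with no cofinal branch; see \cite{LH}, \cite{LHR}.

\begin{observation}\label{obs.d}
$\gb\le\gd_*\le\mcf$.
\end{observation}

\begin{proof}
Suppose $g_i$ witnesses that $\cF_i$ is not finitely dominating. A function
eventually dominating every $g_i$ lies in no $\cF_i$, which gives the first
inequality. If $\{g_i:i<\nu\}$ is cofinal in ${}^\omega\omega/D$, then the
sets $\{h:h<_Dg_i\}$ cover ${}^\omega\omega$ and are not finitely
dominating.
\end{proof}

\begin{notation}\label{not}
1) $S$ splits $X$ when $X\cap S$ and $X\setminus S$ are infinite. For an
ideal $J$, we say $S$ $J$-splits $X$ when neither of them is in $J$.

\noindent
2) Ultrafilters on $\omega$ are non-principal. For a finite-to-one
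$\pi:\omega\to\omega$ let $\pi(D)=\{Y:\pi^{-1}[Y]\in D\}$.

\noindent
3) For sequences, $\lh(\eta)$ is the length of $\eta$, and
$\eta\trianglelefteq\nu$ means that $\eta$ is an initial segment of $\nu$.

\noindent
4) For $\ga,\gb,\gd,\gs$ see \cite{Bl}. Recall that $\gb\le\ga$ and that
$\gb$ is regular and uncountable. We fix an unbounded $\le^*$-increasing
sequence $\langle f_j:j<\gb\rangle$ of strictly increasing functions with
$f_j(k)>k$ for all $k$.
\end{notation}

\section{The basic case: $\stw\le\ga$}

\begin{theorem}\label{thm.tw}
If $\stw\le\ga$ and $J_*\subseteq[\omega]^{\aleph_0}$ is dense, then there
is a saturated MAD family $\cA\subseteq J_*$.
\end{theorem}

\begin{explanation}
In \cite{Sh} and \cite{MRS} the members of $\cA$ are attached to nodes of a
binary tree, each level of which asks about one member of a splitting
family. When a new member is sought, every level below its node contributes
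finitely many old members which must be avoided. So the height of the tree
has to be compared with $\ga$. We let a level ask for the place of a set in
a whole tower. Such a level still contributes only countably many old
members, however long the tower is; this is $\boxplus_3$ below.
\end{explanation}

We need two preliminaries. Both are standard, and the second is used
throughout the paper.

\begin{observation}\label{obs.ad}
Let $\cA$ be AD and $J=\id_{\cA}$. For $B\subseteq\omega$ let
$\cA(B)=\{A\in\cA:A\cap B\text{ is infinite}\}$.

\noindent
1) If $B\in J$ then $\cA(B)$ is finite.

\noindent
2) If $B\notin J$ and $|\cA(B)|<\ga$, then some infinite $Z\subseteq B$ has
$\cA(Z)=\emptyset$. No infinite subset of such a $Z$ is in $J$.

\noindent
3) If $B_0\supseteq B_1\supseteq\cdots$ are outside $J$, then some
$B\subseteq B_0$ outside $J$ satisfies $B\subseteq^*B_n$ for all $n$.
\end{observation}

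\begin{proof}
1) Clear.

\noindent
2) If $\cA(B)$ is finite take $Z=B\setminus\bigcup\cA(B)$. Otherwise
$\{A\cap B:A\in\cA(B)\}$ is an infinite AD family on $B$ of size $<\ga$, so
it is not maximal.

\noindent
3) Given $A_0,\dots,A_{m-1}\in\cA$, choose an infinite
$C_m\subseteq B_0\setminus\bigcup_{k<m}A_k$ with $C_m\subseteq^*B_n$ for all
$n$. If $C_m\notin J$ we are done. Otherwise choose $A_m\in\cA(C_m)$. If the
process never stops, put $B=\bigcup_m(C_m\cap A_m\cap B_m)$. The $A_m$ are
distinct members of $\cA(B)$, so $B\notin J$. Also
$B\setminus B_n\subseteq\bigcup_{m<n}(C_m\setminus B_n)$ is finite.
\end{proof}

\begin{claim}\label{maps}
There are finite-to-one maps $\pi_j:\omega\to\omega$, for $j<\gb$, such
that:

\noindent
1) if the $s_n$ $(n<\omega)$ are non-empty finite sets with
$\max s_n<\min s_{n+1}$, then for every large enough $j<\gb$ the map $\pi_j$
is constant on $s_n$ for infinitely many $n$;

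\noindent
2) if $X,Z\in[\omega]^{\aleph_0}$, then $\pi_j[X]\cap\pi_j[Z]$ is infinite
for every large enough $j<\gb$.
\end{claim}

\begin{proof}
Let $k^j_0=0$ and $k^j_{m+1}=f_j(k^j_m)$, and let $\pi_j$ have the value $m$
on $[k^j_m,k^j_{m+1})$.

For (1), let $n(k)$ be the least $n$ with $\min s_n\ge k$, and let
$g(k)=\max s_{n(k)+1}$. For every large enough $j$ there are infinitely many
$k$ with $g(k)<f_j(k)$. If such a $k$ lies in $[k^j_m,k^j_{m+1})$, then
$g(k)<f_j(k^j_{m+1})=k^j_{m+2}$. Hence
$s_{n(k)}\cup s_{n(k)+1}\subseteq[k^j_m,k^j_{m+2})$, and $\pi_j$ is constant
on one of these two sets. As $n(k)$ tends to infinity, (1) follows.

For (2), apply (1) to sets $s_n$ which meet both $X$ and $Z$.
\end{proof}

We fix these maps from now on. For any finite-to-one $\pi$ we shall use
freely that:
\begin{enumerate}
\item[$\bullet$] $S$ splits $\pi[X]$ iff $\pi^{-1}[S]$ splits $X$;
\item[$\bullet$] the preimages under $\pi$ of the members of a tower form a
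tower;
\item[$\bullet$] if $\pi^{-1}[\pi[X]]$ does not split $Z$ and
$\pi[X]\cap\pi[Z]$ is infinite, then $\pi[Z]\subseteq^*\pi[X]$.
\end{enumerate}

\begin{proof}[Proof of \ref{thm.tw}]
The members of $J_*$ of asymptotic density zero still form a dense family.
So we may assume that $\omega\notin\id_{\cA}$ for every $\cA\subseteq J_*$.

\stage{A} The towers.

Take $\stw$ towers whose members form a splitting family $\cS$, and take the
preimage of each of them under each $\pi_j$. This gives at most
$\stw\cdot\gb\le\ga$ towers. Append $\emptyset$ to each, and list them, with
repetitions if needed, as
$\bar T^i=\langle T^i_\gamma:\gamma\le\ell_i\rangle$ for $i<\ga$. So
$T^i_{\ell_i}=\emptyset$.
\begin{enumerate}
\item[$\boxplus_1$] If $\cA$ is AD and $B\notin J=\id_{\cA}$, then some
$T^i_\gamma$ $J$-splits $B$.
\end{enumerate}
[Why? We first choose non-empty finite $s_n\subseteq B$ with
$\max s_n<\min s_{n+1}$ such that no set including infinitely many $s_n$ is
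in $J$. If $\cA(B)$ is finite, use singletons from a set $Z$ as in
\ref{obs.ad}(2). Otherwise take distinct $A_m\in\cA(B)$ for $m<\omega$, let
$s_n$ meet each of $A_0,\dots,A_n$, and use \ref{obs.ad}(1).

By \ref{maps}(1) there is $j$ such that the set $E$ of those $m$ for which
$\pi_j^{-1}\{m\}$ includes some $s_n$ is infinite. Let $S\in\cS$ split $E$.
Both $\pi_j^{-1}[S]$ and its complement include infinitely many $s_n$. So
$\pi_j^{-1}[S]$, which is one of the $T^i_\gamma$, $J$-splits $B$.]

\stage{B} Places and nodes.

Let $J$ be an ideal on $\omega$ containing the finite sets, and let
$B\notin J$. We say that $B$ has \emph{place} $\gamma\le\ell_i$ in
$\bar T^i$ modulo $J$ when
\[
B\setminus T^i_\beta\in J\ \text{ for all }\beta<\gamma,\qquad
B\cap T^i_\gamma\in J.
\]
In this case $B\cap T^i_\beta\in J$ for all $\beta\ge\gamma$. With all
places taken modulo $J$, we have:
\begin{enumerate}
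\item[$\boxplus_2$] $(a)$ $B$ has at most one place in $\bar T^i$, and any
$B'\subseteq^*B$ outside $J$ inherits it;
\item[] $(b)$ $B$ has a place in $\bar T^i$ iff no member of $\bar T^i$
$J$-splits $B$;
\item[] $(c)$ some $B'\subseteq B$ outside $J$ has a place in $\bar T^i$.
\end{enumerate}
[Why? Let $\gamma$ be least such that $B\setminus T^i_\gamma\notin J$; it
exists as $T^i_{\ell_i}=\emptyset$. Only $\gamma$ can be the place of $B$,
and it is the place unless $T^i_\gamma$ $J$-splits $B$. In any case it is
the place of $B\setminus T^i_\gamma$. The rest is immediate from the
definition.]

A \emph{node} is a sequence $\eta$ of length $\le\ga$ with
$\eta(i)\le\ell_i$ for $i<\lh(\eta)$. We say that $B$ \emph{follows} $\eta$
modulo $J$ when $B\notin J$ and, for each $i<\lh(\eta)$, it has place
$\eta(i)$ in $\bar T^i$ modulo $J$.

\stage{C} Approximations.

An \emph{approximation} is a pair
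$(\cA,\langle\eta_A:A\in\cA\rangle)$ such that
\begin{enumerate}
\item[$\bullet$] $\cA\subseteq J_*$ is AD;
\item[$\bullet$] the $\eta_A$ are pairwise distinct nodes;
\item[$\bullet$] each $A\in\cA$ follows $\eta_A$ modulo the ideal of finite
sets.
\end{enumerate}
We order approximations by extension. The union of a chain of approximations
is an approximation. In Stages C and D we fix an approximation and let
$J=\id_{\cA}$.
\begin{enumerate}
\item[$\boxplus_3$] If $B$ follows $\eta$ modulo $J$ and
$\eta\trianglelefteq\eta_A$ for no $A\in\cA$, then
$|\cA(B)|\le|\lh(\eta)|+\aleph_0$.
\end{enumerate}
[Why? At most $|\lh(\eta)|$ members $A$ have $\eta_A$ a proper initial
segment of $\eta$. For every other $A\in\cA$ there is an
$i<\min\{\lh(\eta),\lh(\eta_A)\}$ with $\eta_A(i)\ne\eta(i)$. So fix
$i<\lh(\eta)$ and let $\gamma=\eta(i)$. It is enough to show that only
countably many $A\in\cA(B)$ have $\eta_A(i)$ defined and different from
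$\gamma$.

If $A\in\cA(B)$ and $\eta_A(i)>\gamma$, then $A\subseteq^*T^i_\gamma$, so
$A\in\cA(B\cap T^i_\gamma)$. This set is finite, because
$B\cap T^i_\gamma\in J$.

For $\beta<\gamma$ let $F_\beta=\{A\in\cA(B):\eta_A(i)\le\beta\}$. Each
$A\in F_\beta$ has finite intersection with $T^i_\beta$, so
$F_\beta\subseteq\cA(B\setminus T^i_\beta)$. Hence $F_\beta$ is finite,
because $B\setminus T^i_\beta\in J$. The sets $F_\beta$ increase with
$\beta$, and the union of a chain of finite sets is countable.]

\stage{D} Adding one set.
\begin{enumerate}
\item[$\boxplus_4$] If $|\cA|<2^{\aleph_0}$ and $B\notin J$, then the
approximation can be extended by one new member $A\subseteq B$.
\end{enumerate}

By induction on the length of $\rho\in{}^{\omega>}2$ we choose sets $B_\rho$
and nodes $\eta_\rho$ such that $B_\rho$ follows $\eta_\rho$ modulo $J$. We
start with $B$ and the empty node.

Given $B_\rho$, let $i<\ga$ be least such that $B_\rho$ has no place in
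$\bar T^i$ modulo $J$. It exists by $\boxplus_1$ and $\boxplus_2(b)$. Let
$\nu$ be the node of length $i$ which $B_\rho$ follows, so
$\eta_\rho\trianglelefteq\nu$. Some $T^i_\beta$ $J$-splits $B_\rho$. By
$\boxplus_2(c)$ choose sets
\[
B_{\rho^\frown0}\subseteq B_\rho\cap T^i_\beta,\qquad
B_{\rho^\frown1}\subseteq B_\rho\setminus T^i_\beta
\]
outside $J$, with places $\gamma_0,\gamma_1$ in $\bar T^i$ respectively.
Then $\gamma_1\le\beta<\gamma_0$. Let
$\eta_{\rho^\frown l}=\nu^\frown\langle\gamma_l\rangle$ for $l=0,1$.

The nodes $\eta_x=\bigcup_n\eta_{x\rest n}$, for $x\in{}^\omega2$, are
pairwise incomparable. So each $\eta_A$ extends at most one of them. As
$|\cA|<2^{\aleph_0}$, we can fix $x$ such that
$\eta_x\trianglelefteq\eta_A$ for no $A\in\cA$.

By \ref{obs.ad}(3) there is $B'\subseteq B$ outside $J$ with
$B'\subseteq^*B_{x\rest n}$ for all $n$. It follows $\eta_x$ modulo $J$, by
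$\boxplus_2(a)$. Hence $\lh(\eta_x)<\ga$, by $\boxplus_1$ and
$\boxplus_2(b)$. Now $\boxplus_3$ gives $|\cA(B')|<\ga$. By \ref{obs.ad}(2)
and the density of $J_*$, there is $A\subseteq B'$ in $J_*$ which is almost
disjoint from every member of $\cA$. Every subset of $A$ which lies in $J$
is finite, so $A$ follows $\eta_x$ modulo the finite sets. Adding $A$, with
$\eta_A=\eta_x$, proves $\boxplus_4$.

\stage{E} The recursion.

List $[\omega]^{\aleph_0}$ as $\langle B_\xi:\xi<2^{\aleph_0}\rangle$. Start
with the empty approximation and take unions at limits. At step $\xi$ the
current family $\cA_\xi$ has at most $|\xi|$ members. If
$B_\xi\notin\id_{\cA_\xi}$, add a subset of $B_\xi$ by $\boxplus_4$;
otherwise do nothing. Let $\cA\subseteq J_*$ be the resulting AD family.

A set outside $\id_{\cA}$ was outside $\id_{\cA_\xi}$ at its own step, so it
contains a member of $\cA$. In particular no infinite set is almost disjoint
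from all members of $\cA$, so $\cA$ is maximal. Since
$\omega\notin\id_{\cA}$, it is infinite.
\end{proof}

\section{The other cases}

We reduce clauses (b), (c), (d) of \ref{main} to clause (a).

\begin{theorem}\label{thm.d}
1) $\stw\le\gd_*$.

\noindent
2) If $\gd_*<\gs$ then $\stw\le\gb$.
\end{theorem}

\begin{definition}
A \emph{catching family} is a set $\cP$ of pairs $(\sigma,D)$, where
$\sigma:\omega\to\omega$ is finite-to-one and $D$ is an ultrafilter, such
that for every $X\in[\omega]^{\aleph_0}$ some $(\sigma,D)\in\cP$ satisfies
$\sigma[X]\in D$.
\end{definition}

\begin{claim}\label{catch}
1) If $\cP$ is a catching family then $\stw\le|\cP|$.

\noindent
2) There is a catching family of size $\le\gd_*$.

\noindent
3) If $\gb<\gs$ and there is a catching family of size $<\gs$, then there is
one of size $\le\gb$.
\end{claim}

\begin{proof}
1) Let $D$ be an ultrafilter. For as long as possible, choose
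$T^D_\alpha\in D$ such that $T^D_\alpha\subseteq^*T^D_\beta$ and
$T^D_\beta\setminus T^D_\alpha$ is infinite for all $\beta<\alpha$. The sets
chosen are distinct, so the process stops and leaves us with a tower.
\begin{enumerate}
\item[$(*)_1$] Every $Y\in D$ is split by some $T^D_\alpha$.
\end{enumerate}
[Why? Each $Y\cap T^D_\alpha$ is in $D$, hence infinite. So otherwise
$Y\subseteq^*T^D_\alpha$ for all $\alpha$. Divide $Y$ into two infinite
parts. The part which is in $D$ continues the process, a contradiction.]

If $\sigma[X]\in D$, then by $(*)_1$ some $\sigma^{-1}[T^D_\alpha]$ splits
$X$. So the towers $\langle\sigma^{-1}[T^D_\alpha]\rangle_\alpha$, for
$(\sigma,D)\in\cP$, witness $\stw\le|\cP|$.

\smallskip\noindent
2) For infinite $X$ let $h_X(n)$ be the least member of $X$ which is
$\ge n$. It is enough to show that for each $\cF$ which is not finitely
dominating there is a pair $(\sigma,D)$ such that $\sigma[X]\in D$ whenever
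$h_X\in\cF$.

Let $g$ witness that $\cF$ is not finitely dominating. We may take $g$
strictly increasing with $g(n)>n$. Any finitely many of the sets
$E_h=\{n:h(n)<g(n)\}$, for $h\in\cF$, have infinite intersection. So all of
them lie in one ultrafilter $U$. Let $k_0=0$, $k_{m+1}=g(k_m)$ and
$I_m=[k_m,k_{m+1})$. Choose $l\in\{0,1\}$ such that
$W=\bigcup\{I_m:m+l\text{ is even}\}\in U$. Let $\sigma$ have the value
$\lfloor(m+l)/2\rfloor$ on $I_m$, and let $D=\sigma(U)$.

Suppose $h_X\in\cF$ and $n\in E_{h_X}\cap W$, say $n\in I_m$. Then
$n\le h_X(n)<g(n)<k_{m+2}$, and $\sigma$ is constant on $I_m\cup I_{m+1}$.
So $\sigma(n)=\sigma(h_X(n))\in\sigma[X]$. Hence
$\sigma^{-1}[\sigma[X]]\in U$, that is, $\sigma[X]\in D$.

\smallskip\noindent
3) Let $\{(\sigma_i,D_i):i<\nu\}$ be catching, with $\nu<\gs$, and put
$\sigma_{i,j}=\pi_j\circ\sigma_i$. We show that for some $i$ the family
$\{(\sigma_{i,j},\pi_j(D_i)):j<\gb\}$ is catching. If not, choose for each
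$i<\nu$ an infinite $X_i$ such that
\begin{enumerate}
\item[$(*)_2$] $\sigma_{i,j}[X_i]\notin\pi_j(D_i)$ for all $j<\gb$.
\end{enumerate}
As $\nu\cdot\gb<\gs$, some infinite $Z$ is split by none of the sets
$\sigma_{i,j}^{-1}[\sigma_{i,j}[X_i]]$. Choose $i$ with
$\sigma_i[Z]\in D_i$. By \ref{maps}(2), applied to $\sigma_i[X_i]$ and
$\sigma_i[Z]$, there is $j$ such that
$\sigma_{i,j}[X_i]\cap\sigma_{i,j}[Z]$ is infinite. Then
$\sigma_{i,j}[Z]\subseteq^*\sigma_{i,j}[X_i]$. But
$\sigma_{i,j}[Z]\in\pi_j(D_i)$, which contradicts $(*)_2$.
\end{proof}

\begin{proof}[Proof of \ref{thm.d}]
Part (1) follows from \ref{catch}(1),(2). In part (2) we have
$\gb\le\gd_*<\gs$ by \ref{obs.d}, so \ref{catch}(3) applies as well.
\end{proof}

\begin{claim}\label{chain}
If $\kappa>\gb$ is regular and $\langle g_\alpha:\alpha<\kappa\rangle$ is
$\le^*$-increasing and unbounded in ${}^\omega\omega$, then $\stw\le\gb$.
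\end{claim}

\begin{proof}
Replacing $g_\alpha$ by $n\mapsto\max\{g_\alpha(m)+m:m\le n\}$ keeps the
sequence weakly $\le^*$-increasing and unbounded. So we may assume that each
$g_\alpha$ is non-decreasing. An unbounded family of non-decreasing
functions is unbounded on every infinite set $Z$, since a bound $h$ on $Z$
gives the bound $h\circ h_Z$ on $\omega$.

Let $T^j_\alpha=\{n:g_\alpha(n)\le f_j(n)\}$. For each $j<\gb$, the sequence
$\langle T^j_\alpha:\alpha<\kappa\rangle$ is a tower. Let $Z$ be infinite.
For each $j$ there is $\alpha_j$ with $Z\setminus T^j_{\alpha_j}$ infinite.
Let $\alpha=\sup_{j<\gb}\alpha_j<\kappa$. There is $j$ with
$Z\cap T^j_\alpha$ infinite, and then $T^j_\alpha$ splits $Z$.
\end{proof}

\begin{theorem}\label{thm.tri}
At least one of the following holds:
\begin{enumerate}
\item[$(a)$] $\stw\le\gb$;
\item[$(b)$] $\stw$ is singular of cofinality $\gb$;
\item[$(c)$] $\stw=\gs$ is regular and there is an unbounded subadditive
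colouring $c:[\gs]^2\to\gb$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta=\stw$ and $\kappa=\cf(\theta)$. Assume that (a) and (b) fail, so
$\theta>\gb$ and $\kappa\ne\gb$.

\stage{A} A sequence of unsplit sets.

There is a splitting family $\cS=\bigcup_{\alpha<\kappa}\cS_\alpha$, where
the $\cS_\alpha$ increase and each is the union of fewer than $\theta$
towers. By induction on $\alpha<\kappa$ choose an infinite $X_\alpha$ which
is split by none of the sets
\begin{enumerate}
\item[$\bullet$] $\pi_j^{-1}[S]$, for $S\in\cS_\alpha$ and $j<\gb$;
\item[$\bullet$] $N^j_\beta:=\pi_j^{-1}[\pi_j[X_\beta]]$, for
$\beta<\alpha$ and $j<\gb$.
\end{enumerate}
This is possible because these sets make up fewer than $\theta$ towers.
\begin{enumerate}
\item[$\odot$] If $H\subseteq\kappa$ is unbounded and $j_*<\gb$, then
$\{N^j_\alpha:\alpha\in H,\ j_*\le j<\gb\}$ is a splitting family.
\end{enumerate}
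[Why? Suppose that no member of it splits the infinite set $Z$. By
\ref{maps}(2), for each $\alpha\in H$ there is $j(\alpha)<\gb$ such that
$\pi_j[Z]\subseteq^*\pi_j[X_\alpha]$ for all $j\ge j(\alpha)$. As $\kappa$
and $\gb$ are distinct regular cardinals, there is $j<\gb$ with
$j(\alpha)\le j$ for unboundedly many $\alpha\in H$. For these $\alpha$, no
member of $\cS_\alpha$ splits $\pi_j[X_\alpha]$, so none splits $\pi_j[Z]$.
Thus no member of $\cS$ splits $\pi_j[Z]$, a contradiction.]

By $\odot$ we have $\theta\le\gs\le\max\{\kappa,\gb\}$. Since $\theta>\gb$,
it follows that $\kappa=\theta=\gs$.

\stage{B} The colouring.

For $\alpha<\beta<\kappa$ and $j<\gb$, the set $N^j_\alpha$ does not split
$X_\beta$. Therefore
\begin{enumerate}
\item[$(*)$] $\pi_j[X_\beta]\subseteq^*\pi_j[X_\alpha]$ iff
$\pi_j[X_\beta]\cap\pi_j[X_\alpha]$ is infinite.
\end{enumerate}
By \ref{maps}(2) both sides hold for all large $j$. Let $c(\alpha,\beta)$ be
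the least ordinal such that they hold for every $j\ge c(\alpha,\beta)$.

Let $\alpha<\beta<\gamma$. The first inequality of \ref{def.col} holds
because $\subseteq^*$ is transitive. For the second, let
$j\ge\max\{c(\alpha,\gamma),c(\beta,\gamma)\}$. The infinite set
$\pi_j[X_\gamma]$ is almost included in both $\pi_j[X_\alpha]$ and
$\pi_j[X_\beta]$, so $(*)$ applies. Hence $c$ is subadditive.

Suppose that $c\le j_*<\gb$ on $[H]^2$ for some unbounded
$H\subseteq\kappa$. Then $\langle N^j_\alpha:\alpha\in H\rangle$ is a tower
for each $j\in[j_*,\gb)$. By $\odot$ these towers witness $\stw\le\gb$,
contrary to our assumption. So $c$ is unbounded, and (c) holds.
\end{proof}

\begin{proof}[Proof of \ref{main}]
The first assertion is \ref{thm.tw}, and $\gs\le\ga$ implies (a) as
$\stw\le\gs$. Each of (b), (c), (d) gives $\stw\le\gb\le\ga$. For (b) use
\ref{thm.d}(2) and \ref{obs.d}, and for (c) use \ref{chain}. For (d) use
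\ref{thm.tri}, noting that a singular cardinal of cofinality $\gb$ is at
least $\aleph_{\gb}$.
\end{proof}

\section{Further discussion}

We first combine our results with those of \cite{Sh}. There it is proved
that every dense $J_*$ includes a saturated MAD family if
$\gs<\aleph_\omega$ (\cite[3.1]{Sh}), and also if $\ga<\gs$ and
$\Pr(\gs,\ga)$ holds (\cite[2.6]{Sh}). The principle $\Pr(\kappa,\theta)$ is
defined in \cite[2.2(3)]{Sh}. We need only that it provides a club
$E\subseteq\kappa$ and families $\cP_\alpha$, for $\alpha\in E$, each
consisting of fewer than $\kappa$ countable subsets of $\kappa$, such that:
\begin{enumerate}
\item[$\circledast$] if $w\subseteq\kappa$ has order type $\theta$ and
$\sup(w)<\kappa$ is a limit point of $E$, then for some
$\alpha\in E\cap\sup(w)$ some $u\in\cP_\alpha$ has infinite intersection
with $w$.
\end{enumerate}

\begin{conclusion}\label{left}
If some dense $J_*$ includes no saturated MAD family, then:
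\begin{enumerate}
\item[$(a)$] $\ga<\stw\le\gs\le\gd_*\le\mcf$;
\item[$(b)$] every $\le^*$-increasing sequence in ${}^\omega\omega$ of
regular length $>\gb$ is bounded;
\item[$(c)$] either $\stw$ is singular of cofinality $\gb$, or $\gs$ is
regular and there is an unbounded subadditive colouring $[\gs]^2\to\gb$;
\item[$(d)$] $\gs\ge\aleph_\omega$ and $\Pr(\gs,\ga)$ fails.
\end{enumerate}
In particular, the hypothesis $2^{\aleph_0}<\aleph_\omega$ of \cite{Sh} can
be weakened to: some ultrapower of $(\omega,<)$ has cofinality
$<\aleph_\omega$.
\end{conclusion}

\begin{proof}
Clauses (a)--(c) follow from \ref{main}, \ref{obs.d} and \ref{thm.tri}.
Clause (d) is the quoted result of \cite{Sh}. The last assertion follows
from (a) and (d).
\end{proof}

In \cite{Sh} it is the absence of large cardinals that yields the family.
Here their presence can do so too.

\begin{claim}\label{compact}
Let $\kappa$ be strongly compact in $V$, and let $V[G]$ be a ccc extension
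in which $\gb<\kappa\le\gs$. Then $\stw\le\gb$ in $V[G]$.
\end{claim}

\begin{proof}
Work in $V[G]$, and list $[\omega]^{\aleph_0}$ as
$\langle X_\xi:\xi<\lambda\rangle$ with $\lambda=2^{\aleph_0}$. Let
$Q=([\lambda]^{<\kappa})^V$. Let $F\in V$ be, in $V$, a fine
$\kappa$-complete ultrafilter on $Q$, and extend it to an ultrafilter $F'$
on $Q$. For $a\in Q$ we have $|a|\cdot\gb<\gs$. So we can choose an infinite
$Z_a$ split by no $\pi_j^{-1}[\pi_j[X_\xi]]$ with $\xi\in a$ and $j<\gb$.
Choose also an ultrafilter $U_a$ containing $Z_a$, and let
\[
U=\{Y\subseteq\omega:\{a\in Q:Y\in U_a\}\in F'\}.
\]

Fix $\xi<\lambda$. By \ref{maps}(2) there is $h:Q\to\gb$ such that
$\pi_j^{-1}[\pi_j[X_\xi]]\in U_a$ whenever $\xi\in a$ and $j\ge h(a)$. By
the ccc, $h$ is pointwise below some $h':Q\to\gb$ from $V$. This $h'$ has a
constant value $j$ on a set in $F$, and so $\pi_j[X_\xi]\in\pi_j(U)$. Thus
$\{(\pi_j,\pi_j(U)):j<\gb\}$ is catching, and \ref{catch}(1) applies.
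\end{proof}

Next we check that \ref{main} reaches beyond the earlier theorems. We use
two published results.
\begin{enumerate}
\item[$\bullet_1$] (Hajnal, Juh\'asz and Shelah \cite{HJS}, \cite{HJS2}.)
Relative to a supercompact cardinal, GCH is consistent with the following.
There are a stationary
$S\subseteq\{\delta<\aleph_{\omega+1}:\cf(\delta)=\aleph_1\}$ and cofinal
sets $w_\delta\subseteq\delta$ of order type $\omega_1$, for $\delta\in S$,
with pairwise finite intersections.
\item[$\bullet_2$] (Brendle and Fischer \cite{BF}.) Assume GCH and let
$\lambda>\aleph_1$ be regular. Their matrix iteration gives a ccc extension
with $\gb=\ga=\aleph_1<\gs=\lambda$. In it there are an AD family
$\{H_j:j<\omega_1\}$ and intermediate models $V_j$, for $j<\omega_1$, with
the following properties. The $V_j$ increase, every real lies in one of
them, and $\langle H_i:i<j\rangle\in V_j$. Moreover $H_j$ has infinite
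intersection with every subset of $\omega$ in $V_j$ which is outside
$\id_{\{H_i:i<j\}}$.
\end{enumerate}

\begin{claim}\label{model}
Relative to a supercompact cardinal, it is consistent that
\[
\ga=\gd_*=\aleph_1<\gs=\aleph_{\omega+1}\quad\text{and}\quad
\Pr(\gs,\ga)\text{ fails}.
\]
By \ref{main}(b), in such a model every dense $J_*$ includes a saturated MAD
family.
\end{claim}

\begin{proof}
Let $V$ be as in $\bullet_1$, and extend it as in $\bullet_2$ with
$\lambda=\aleph_{\omega+1}$. Work in the extension.
\begin{enumerate}
\item[$(*)_1$] $\gd_*=\aleph_1$.
\end{enumerate}
[Why? The sets ${}^\omega\omega\cap V_j$, for $\omega\le j<\omega_1$, cover
${}^\omega\omega$. They are closed under finite maxima and finite changes.
Let $g(n)$ be a strict upper bound of $H_n\cap H_j$. If
${}^\omega\omega\cap V_j$ were finitely dominating, some $h\in V_j$ would be
pointwise above $g$. Then $\bigcup_{n<\omega}(H_n\setminus h(n))$ would
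belong to $V_j$, lie outside $\id_{\{H_i:i<j\}}$, and be disjoint from
$H_j$. This contradicts $\bullet_2$.]
\begin{enumerate}
\item[$(*)_2$] If $u\subseteq\lambda$ is countable, then $u\cap w_\delta$ is
infinite for at most $\aleph_1$ many $\delta\in S$.
\end{enumerate}
[Why? By the ccc we may enlarge $u$ to a countable set of $V$. The infinite
sets among the $u\cap w_\delta$ are then pairwise distinct subsets of $u$
which lie in $V$, and CH holds in $V$.]

Suppose that $E$ and $\langle\cP_\alpha:\alpha\in E\rangle$ satisfy
$\circledast$ for $\kappa=\lambda$ and $\theta=\aleph_1$. By $(*)_2$, for
each $\alpha\in E$ some $h(\alpha)<\lambda$ bounds all those $\delta\in S$
for which $w_\delta$ has infinite intersection with a member of
$\cP_\alpha$. The set $S$ is still stationary. So some $\delta\in S$ is a
limit point of $E$ with $h(\alpha)<\delta$ for all
$\alpha\in E\cap\delta$. Then $w=w_\delta$ contradicts $\circledast$.
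\end{proof}

\begin{remark}
1) Under any clause of \ref{main}, and under the hypothesis of
\ref{compact}, the positive sets of every tall ideal $I$ containing the
finite sets have an almost disjoint refinement. Take
$J_*=I\cap[\omega]^{\aleph_0}$.

\noindent
2) Suppose that in some ultrafilter $D$ any $\gb$ members have an infinite
pseudo-intersection. By a result of Nyikos,
$\cf({}^\omega\omega/D)=\gb$; see \cite[Proposition 5]{BM}. So
\ref{thm.d}(1) and \ref{thm.tw} apply in this case too.

\noindent
3) Stage A of the proof of \ref{thm.tri} works with single sets in place of
towers. It then shows that if $\gb<\gs$, then $\gs$ is regular or
$\cf(\gs)=\gb$.

\noindent
4) We have not shown that $\stw\le\ga$ is a theorem of ZFC, and we do not
expect it to be one. We do not know whether a saturated MAD family must
exist when all the clauses of \ref{left} hold. The first instance is
$\ga=\aleph_1$ and $\gs=\mcf=\aleph_{\omega+1}$.
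\end{remark}

\begin{thebibliography}{99}

\bibitem{BDS} B. Balcar, J. Do\v ck\'alkov\'a and P. Simon, \emph{Almost
disjoint families of countable sets}, in: Finite and Infinite Sets (Eger,
1981), Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984, 59--88.

\bibitem{BS} B. Balcar and P. Simon, \emph{Disjoint refinement}, in:
Handbook of Boolean Algebras, vol.~2, North-Holland, 1989, 333--388.

\bibitem{BV} B. Balcar and P. Vojt\'a\v s, \emph{Almost disjoint refinement
of families of subsets of $N$}, Proc. Amer. Math. Soc. 79 (1980), 465--470.

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BM} A. Blass and H. Mildenberger, \emph{On the cofinality of
ultrapowers}, J. Symbolic Logic 64 (1999), 727--736.

\bibitem{BF} J. Brendle and V. Fischer, \emph{Mad families, splitting
families and large continuum}, J. Symbolic Logic 76 (2011), 198--208.

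\bibitem{ES} P. Erd\H os and S. Shelah, \emph{Separability properties of
almost-disjoint families of sets}, Israel J. Math. 12 (1972), 207--214.

\bibitem{Gu} O. Guzm\'an, \emph{On completely separable MAD families}, RIMS
K\^oky\^uroku 2198 (2021), 7--28.

\bibitem{HJS} A. Hajnal, I. Juh\'asz and S. Shelah, \emph{Splitting strongly
almost disjoint families}, Trans. Amer. Math. Soc. 295 (1986), 369--387.

\bibitem{HJS2} A. Hajnal, I. Juh\'asz and S. Shelah, \emph{Strongly almost
disjoint families, revisited}, Fund. Math. 163 (2000), 13--23.

\bibitem{He} S. H. Hechler, \emph{Classifying almost-disjoint families with
applications to $\beta N-N$}, Israel J. Math. 10 (1971), 413--432.

\bibitem{KW} A. Kamburelis and B. W\k{e}glorz, \emph{Splittings}, Arch.
Math. Logic 35 (1996), 263--277.

\bibitem{LH} C. Lambie-Hanson, \emph{Squares and narrow systems},
arXiv:1510.04067.

\bibitem{LHR} C. Lambie-Hanson and A. Rinot, \emph{Knaster and friends III:
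subadditive colorings}, arXiv:2106.10730.

\bibitem{MRS} H. Mildenberger, D. Raghavan and J. Stepr\=ans,
\emph{Splitting families and complete separability}, Canad. Math. Bull. 57
(2014), 119--124.

\bibitem{MST} H. Mildenberger, S. Shelah and B. Tsaban, \emph{Covering the
Baire space by sets which are not finitely dominating}, Ann. Pure Appl.
Logic 140 (2006), 60--71.

\bibitem{RS} D. Raghavan and J. Stepr\=ans, \emph{On weakly tight families},
Canad. J. Math. 64 (2012), 1378--1394.

\bibitem{Sh} S. Shelah, \emph{MAD saturated families and SANE player},
Canad. J. Math. 63 (2011), 1416--1435; arXiv:0904.0816.

\end{thebibliography}

\end{document}
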